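\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}

\title[Ulrich sheaves on intersections of many quadrics]{Composition formulas and Ulrich sheaves on complete intersections of many quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete intersection of $c$ quadrics in $N$ variables is known to carry Ulrich sheaves of rank $2^{O(cN)}$. By polarizing composition formulas for quadratic forms, we lower the coefficient of $N$ in the exponent to about $\sqrt{2c}$. We also show that the order $\sqrt c$ is optimal for a class of constructions that includes the classical ones.
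\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ in which $2\neq0$. By a theorem of Herzog, Ulrich and Backelin \cite{HUB}, every complete intersection carries an Ulrich sheaf. On an intersection of $c$ general quadrics in $\PP^{N-1}$ their construction has rank about $2^{cN/2}$, because each equation contributes its own spinor module to a tensor product. In this paper we show that the equations can share this cost: the coefficient of $N$ in the exponent need only grow like $\sqrt c$.

Write $P=k[x_1,\dots,x_N]$, let $q_1,\dots,q_c$ be a regular sequence of quadratic forms with $1\le c<N$, and let $X\subset\PP^{N-1}$ be the scheme with coordinate ring $R=P/(q_1,\dots,q_c)$. An \emph{Ulrich module} is a nonzero graded $R$-module with a $P$-free resolution
\[
0\longrightarrow P(-c)^{\beta_c}\longrightarrow\cdots\longrightarrow P(-1)^{\beta_1}\longrightarrow P^{\beta_0},
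\]
and an \emph{Ulrich sheaf} is the sheaf associated to such a module. Since $\sum_j\beta_j(-z)^j$ is divisible by $(1-z)^c$, we have $\beta_j=\beta_0\binom cj$, and the multiplicity of the module is $\beta_0$. We call $\beta_0/2^c$ its \emph{rank}; this is the usual rank when $X$ is integral. On a smooth $X$, Ulrich sheaves are vector bundles.

The problem of finding the least rank of an Ulrich sheaf on a given variety was posed in \cite{ES03}, and this number is now called the Ulrich complexity \cite{BES}. Our main result is the following upper bound.

\begin{theorem}\label{main}
Let $X\subset\PP^{N-1}$ be any complete intersection of $c$ quadrics. Let $m$ be the least positive integer with $\binom{m+1}2\ge c$, so that $m<\sqrt{2c}+\frac12$.
\begin{enumerate}
\item $X$ carries an Ulrich sheaf of rank at most $2^{m(N+2^{m-1})}$.
\item $X$ carries an Ulrich sheaf of rank at most $2^{CNc^{0.81}}$, where $C$ is a constant independent of $N$, $c$ and $X$.
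\end{enumerate}
\end{theorem}

The best earlier bound we know for a general $X$ of large dimension comes from grouping the equations in pairs and using the bundles of Eisenbud and Schreyer \cite{ES25}. Its exponent is about $\lceil c/2\rceil N/2$. The coefficient of $N$ in part (1) is smaller for every $c\ge33$; for $c=5050$ it is $100$ rather than $1262.5$. When $c$ is proportional to $N$, part (2) replaces $2^{O(N^2)}$ by $2^{O(N^{1.81})}$.

The sheaves come from polynomial identities of the following kind.

\begin{definition}\label{splitting}
Let $B=k[u_1,\dots,u_c]$. A \emph{splitting of length $n$} of $q=(q_1,\dots,q_c)$ is an identity
\begin{equation}\label{eq:splitting}
t_1(u)q_1(x)+\cdots+t_c(u)q_c(x)=\sum_{j=1}^n a_j(u,x)\,b_j(u,x)
\end{equation}
in which $t_1,\dots,t_c$ is a regular sequence of quadrics in $B$ and the $a_j,b_j\in B_1\otimes P_1$ are bilinear forms. We write $\sigma(q)$ for the least length of a splitting.
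\end{definition}

A splitting of length $n$ yields an Ulrich sheaf of rank $2^{n-1-c}$, and both of the earlier bounds arise in this way. We prove Theorem~\ref{main} by bounding $\sigma$ from above. Our second result gives a matching lower bound, which determines the order of magnitude of $\sigma$.

\begin{theorem}\label{optimal}
Suppose that $k$ has characteristic $0$. If $q_1,\dots,q_c$ are general, then
\[
\tfrac15(N-1)\sqrt c\ \le\ \sigma(q)\ \le\ m(N+2^{m-1}).
\]
In particular $\sigma(q)$ has order $N\sqrt c$ as soon as $N\ge2^m$.
\end{theorem}

Special complete intersections can have much shorter splittings. This lets us find, up to a factor depending only on $c$, the least Ulrich complexity that occurs among the smooth ones.

\begin{theorem}\label{special}
Let $N\ge c+2$. Every Ulrich bundle on a smooth complete intersection of $c$ quadrics in $\PP^{N-1}$ has rank at least $2^{(N-5c)/2}$. There is such a complete intersection with an Ulrich bundle of rank at most $2^{N/2+ce}$, where $e=2^{\lceil c/2\rceil-1}$.
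\end{theorem}

These results do not determine the Ulrich complexity of a general $X$, since Theorem~\ref{optimal} says nothing about sheaves that do not come from splittings. What remains is the following.

\begin{question}
Fix $c$ and let $N\to\infty$. Is the logarithm of the Ulrich complexity of a general complete intersection of $c$ quadrics at least $\varepsilon N\sqrt c$, for some $\varepsilon>0$ independent of $c$?
\end{question}

Section~\ref{sec:modules} turns a splitting into the free resolution of an Ulrich module. In Section~\ref{sec:composition} we arrange the quadrics in a symmetric $m\times m$ array and construct a splitting that pays only once for each row. In Section~\ref{sec:lower} we prove the lower bound for $\sigma$ by a tangent space computation, sharpened with the help of an Ulrich bundle on a Veronese variety. Section~\ref{sec:special}, which uses only Section~\ref{sec:modules}, contains the proof of Theorem~\ref{special}.

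\subsection*{Historical remarks}
Ulrich modules on one quadric are the spinor modules studied by Kn\"orrer \cite{Knorrer} and by Buchweitz, Eisenbud and Herzog \cite{BEH}. The relation between intersections of quadrics and Clifford algebras was developed in \cite{BEH} and by Kapranov \cite{Kapranov}. For two quadrics, the least rank was found by Cho, Kim and Lee \cite{CKL} in $\PP^5$, and by Eisenbud and Schreyer \cite{ES25} in $\PP^{2g+1}$.

We use two things from \cite[Section~6]{ES25}. One is the construction of a resolution from a pair of anticommuting Kn\"orrer factorizations, which Section~\ref{sec:modules} extends to any codimension. The other is the polarized form of a matrix factorization, Lemma~\ref{polarize} below. The new step is to apply that lemma to the auxiliary variables $u$ rather than to the coordinates on $X$.

Composition formulas go back to Hurwitz and Radon; see \cite{Shapiro}. The subquadratic ones needed for Theorem~\ref{main}(2) are due to Hrube\v s \cite{Hrubes}. The general device of placing $c$ objects in a square array in order to pay only $\sqrt c$ is familiar from private information retrieval \cite{CGKS}.

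\section{Ulrich modules \emph{via} splittings}\label{sec:modules}

A \emph{linear matrix factorization of size $e$} of a quadratic form $g$ is a pair of $e\times e$ matrices of linear forms with $\varphi\psi=\psi\varphi=g\cdot\id_e$. We use two standard results.

\begin{theorem}[\cite{Knorrer,BEH}]\label{spinors}
The form $y_1z_1+\cdots+y_nz_n$ has a linear matrix factorization of size $2^{n-1}$. The least size of a linear matrix factorization of a quadratic form of rank $\rho\ge1$ is $2^{\lceil\rho/2\rceil-1}$.
\end{theorem}

\begin{lemma}[{Acyclicity Lemma, \cite[Lemme~1.8]{PS}}]\label{acyclic}
Let $0\to F_c\to\cdots\to F_0$ be a complex of finitely generated free modules over a Noetherian local ring of depth at least $c$. If $H_j(F)$ has finite length for all $j>0$, then $H_j(F)=0$ for all $j>0$.
\end{lemma}

\begin{proposition}\label{construction}
If $q$ has a splitting of length $n$, then $R$ has an Ulrich module with $2^{n-1}$ generators, that is, of rank $2^{n-1-c}$.
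\end{proposition}

\begin{proof}
Set $\beta=2^{n-1}$. Substitute $a_j$ for $y_j$ and $b_j$ for $z_j$ in Theorem~\ref{spinors}. This gives $\beta\times\beta$ matrices $\Phi,\Psi$ with entries in $B_1\otimes P_1$ such that
\[
\Phi\Psi=\Psi\Phi=\Bigl(\sum_i t_iq_i\Bigr)\id_\beta .
\]
Let $D$ be the endomorphism of $B\otimes_kP^\beta$ that acts on $B_j\otimes P^\beta$ by $\Phi$ when $j$ is even and by $\Psi$ when $j$ is odd. It raises the degrees in $u$ and in $x$ by one each, and
\begin{equation}\label{eq:square}
D^2=\sum_it_iq_i .
\end{equation}
Since the $t_i$ have even degree, $D$ is linear over $T\otimes P$, where $T=k[t_1,\dots,t_c]\subset B$.

The algebra $A=B/(t_1,\dots,t_c)$ has Hilbert function $\dim A_j=\binom cj$. Because the $t_i$ form a regular sequence, $T$ is a polynomial ring, and a lift of a homogeneous basis of $A$ identifies $B$ with $T\otimes A$ as a graded $T$-module. Thus we may expand
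\[
D=d+\sum_it_ih_i+(\text{terms of higher order in the }t_i),
\]
where $d$ and the $h_i$ are $P$-linear endomorphisms of $A\otimes P^\beta$ given by matrices of linear forms. The map $d$ raises the degree in $A$ by one, and each $h_i$ lowers it by one. Comparing coefficients in \eqref{eq:square} we get
\[
d^2=0,\qquad dh_i+h_id=q_i\cdot\id .
\]
So the modules
\[
F_j=A_{c-j}\otimes P(-j)^\beta\qquad(0\le j\le c)
\]
form a linear complex $F$ with differential $d$, and every $q_i$ annihilates its homology.

Suppose that $\bigoplus_{j>0}H_j(F)\ne0$, and let $\mathfrak p$ be a minimal prime of its support. Then $\mathfrak p$ contains $q_1,\dots,q_c$, so $P_{\mathfrak p}$ has depth at least $c$, and $F_{\mathfrak p}$ contradicts Lemma~\ref{acyclic}. Hence $F$ resolves the $R$-module $H_0(F)$. The entries of $d$ are linear and $\dim A_c=1$, so this module is minimally generated by $\beta$ elements.
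\end{proof}

\begin{example}\label{classical}
Each $q_i$ is a sum of $\lceil N/2\rceil$ products of linear forms. Multiplying both factors of every such product by $u_i$, we obtain a splitting with $t_i=u_i^2$. Thus $\sigma(q)\le c\lceil N/2\rceil$, which recovers the bound of \cite{HUB}.

For $q_1=\sum_jx_jy_j$ and $q_2=-\sum_jd_j^2x_jy_j$ one can do better:
\[
u_1^2q_1+u_2^2q_2=\sum_j\bigl((u_1-d_ju_2)x_j\bigr)\bigl((u_1+d_ju_2)y_j\bigr).
\]
This is the splitting that underlies the modules of \cite[Section~6]{ES25}.
\end{example}

\section{Composition formulas and short splittings}\label{sec:composition}

Let $E$ be a vector space of dimension $2m$ with a nondegenerate quadratic form $g$, and write
\[
\widetilde g(v,w)=g(v+w)-g(v)-g(w).
\]
By a \emph{composition formula of size $(e,f)$} for $g$ we mean an $e\times f$ matrix $\varphi$ and an $f\times e$ matrix $\psi$ of linear forms on $E$ such that
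\[
\varphi(v)\psi(v)=g(v)\,\id_e .
\]
By Theorem~\ref{spinors} there is one of size $(2^{m-1},2^{m-1})$.

\begin{lemma}[{\emph{cf.}~\cite[Section~6]{ES25}}]\label{polarize}
Every composition formula satisfies
\[
\varphi(v)\psi(w)+\varphi(w)\psi(v)=\widetilde g(v,w)\,\id_e .
\]
\end{lemma}

\begin{proof}
Expand $\varphi(v+w)\psi(v+w)$ and subtract the formulas for $v$ and for $w$.
\end{proof}

In place of the squares $u_i^2$ of Example~\ref{classical} we will use the entries of a Gram matrix. For $(v_1,\dots,v_m)\in E^m$ put
\[
t_{\alpha\alpha}=g(v_\alpha),\qquad t_{\alpha\beta}=\widetilde g(v_\alpha,v_\beta)\quad(\alpha<\beta).
\]

\begin{lemma}\label{gram}
The $\binom{m+1}2$ quadrics $t_{\alpha\beta}$ with $\alpha\le\beta$ form a regular sequence in the coordinate ring of $E^m$.
\end{lemma}

\begin{proof}
They vanish at $(v_1,\dots,v_m)$ exactly when these vectors span a totally isotropic subspace. Such a subspace lies in a maximal one. The maximal isotropic subspaces have dimension $m$ and are parametrized by a variety of dimension $\binom m2$. The common zero locus therefore has dimension at most
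\[
\binom m2+m^2=2m^2-\binom{m+1}2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{short}
Suppose that $c\le\binom{m+1}2$ and that $q_1,\dots,q_c$ lie in an ideal generated by $s$ linear forms. If $g$ has a composition formula of size $(e,f)$, then
\[
\sigma(q)\le mf\lceil s/e\rceil .
\]
\end{theorem}

\begin{proof}
Replace $\varphi$ and $\psi$ by the direct sums of $\lceil s/e\rceil$ copies of themselves. It then suffices to show that $\sigma(q)\le mf$ when $e\ge s$. Let $\xi$ be a row vector of length $e$ consisting of the $s$ linear forms, padded with zeros.

Label $q_1,\dots,q_c$ by $c$ distinct pairs $(\alpha,\beta)$ with $1\le\alpha\le\beta\le m$, and set $q_{\alpha\beta}=0$ for the other such pairs. Choose column vectors $\ell_{\alpha\beta}$ of $e$ linear forms in $P$ with
\[
q_{\alpha\beta}=\xi\,\ell_{\alpha\beta},
\]
and extend the notation by $\ell_{\beta\alpha}=\ell_{\alpha\beta}$. For $\alpha=1,\dots,m$ define
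\[
a_\alpha=\xi\,\varphi(v_\alpha),\qquad b_\alpha=\sum_{\beta=1}^m\psi(v_\beta)\,\ell_{\alpha\beta}.
\]
These are a row and a column of length $f$ whose entries are bilinear in $(v_1,\dots,v_m)$ and $x$. By the symmetry of the $\ell_{\alpha\beta}$ and Lemma~\ref{polarize},
\begin{align*}
\sum_{\alpha=1}^ma_\alpha b_\alpha
&=\sum_\alpha\xi\,\varphi(v_\alpha)\psi(v_\alpha)\,\ell_{\alpha\alpha}
+\sum_{\alpha<\beta}\xi\bigl(\varphi(v_\alpha)\psi(v_\beta)+\varphi(v_\beta)\psi(v_\alpha)\bigr)\ell_{\alpha\beta}\\
&=\sum_{\alpha\le\beta}t_{\alpha\beta}\,q_{\alpha\beta}.
\end{align*}
The left side is a sum of $mf$ products of bilinear forms.

By Lemma~\ref{gram}, the $c$ quadrics $t_{\alpha\beta}$ that are paired with $q_1,\dots,q_c$ define a cone of codimension $c$ in $E^m$. A general linear subspace of dimension $c$ meets this cone only at the origin, so on such a subspace they are again a regular sequence. Restricting the identity to it gives a splitting of length $mf$.
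\end{proof}

When $N$ is small compared with $2^m$, square composition formulas are wasteful, and we use rectangular ones instead.

\begin{theorem}[Hrube\v s \cite{Hrubes}]\label{hrubes}
Over $\mathbb C$, and over any field of positive characteristic, there are identities
\[
(v_1^2+\cdots+v_r^2)(w_1^2+\cdots+w_r^2)=z_1^2+\cdots+z_f^2
\]
with $f=O(r^{1.62})$, in which each $z_j$ is bilinear in $v$ and $w$.
\end{theorem}

For given $r$ and $f$, the existence of such an identity amounts to the solvability of polynomial equations with integer coefficients. By the Nullstellensatz the theorem therefore holds over every algebraically closed field of characteristic $0$ as well.

\begin{proof}[Proof of Theorem~\ref{main}]
Minimality of $m$ gives $m(m-1)\le2c-2$, so $(m-\frac12)^2<2c$. We apply Theorem~\ref{short} with $s=N$, followed by Proposition~\ref{construction}.

(1) The formula of size $(2^{m-1},2^{m-1})$ gives
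\begin{equation}\label{eq:upper}
\sigma(q)\le m\,2^{m-1}\lceil N/2^{m-1}\rceil\le m(N+2^{m-1}).
\end{equation}

(2) Take $r=2m$ in Theorem~\ref{hrubes}, and write the column of the $z_j$ as $\psi(v)w$. Since $2\ne0$, the identity says that $\psi(v)^{\mathsf T}\psi(v)=(\sum v_i^2)\,\id_{2m}$. This is a composition formula of size $(2m,f)$ with $f=O(m^{1.62})$. As $m\le c<N$, we obtain
\[
\sigma(q)\le mf\lceil N/2m\rceil\le f\,(N/2+m)=O(Nc^{0.81}).\qedhere
\]
\end{proof}

\section{Splittings of general quadrics}\label{sec:lower}

A direct count of parameters in \eqref{eq:splitting} gives a lower bound for $\sigma$ of order $N$ only. To gain the factor $\sqrt c$, we let the linearized identity act on a $B$-module whose Hilbert function grows more slowly than that of $B$. The module comes from the supernatural bundles of \cite{ES09}; it is the module of twisted sections of a bundle on $\PP^{c-1}$ that is Ulrich for $\sO(2)$.

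\begin{lemma}\label{veronese}
There is a graded $B$-module $U=\bigoplus_{j\ge0}U_j$ with
\[
\dim U_j=\prod_{i=1}^{c-1}(j+2i)
\]
such that $U_2=t_1U_0+\cdots+t_cU_0$ for every regular sequence of quadrics $t_1,\dots,t_c\in B$.
\end{lemma}

\begin{proof}
For $c=1$ take $U=B$. Otherwise let $Y=(\PP^1)^{c-1}$, and let $\pi\colon Y\to\PP^{c-1}$ be the map given by multiplication of binary forms, so that $\pi^*\sO(1)=\sO(1,\dots,1)$. Put
\[
\sL(j)=\sO_Y(j+1,\,j+3,\,\dots,\,j+2c-3),\qquad U_j=H^0(Y,\sL(j)).
\]
The K\"unneth formula gives the stated dimensions. It also shows that $\sL(-2i)$ has no cohomology for $1\le i\le c-1$, since its degree on the $i$-th factor is $-1$.

The sections $\pi^*t_i$ have no common zero, so their Koszul complex
\[
0\to\sL(2-2c)\to\cdots\to\sL(-2)^{\binom c2}\to\sL(0)^c\to\sL(2)\to0
\]
is exact. All terms except the last two have no cohomology, and hence $U_0^c\to U_2$ is an isomorphism.
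\end{proof}

\begin{proposition}\label{count}
Suppose that $k$ has characteristic $0$. If the sequences $q$ with $\sigma(q)\le n$ are dense in $(P_2)^c$, then
\[
n\ge\frac{N-1}4\prod_{i=1}^{c-1}\frac{2i+2}{2i+1}.
\]
\end{proposition}

\begin{proof}
Let $Z$ be the variety of all $(q,t,a,b)$ that satisfy \eqref{eq:splitting}, with $q$ and $t$ regular sequences. By hypothesis the projection $Z\to(P_2)^c$ is dominant. By generic smoothness its differential is surjective at some point $(q,t,a,b)$. Differentiating \eqref{eq:splitting} there, we find that for every $\dot q\in(P_2)^c$ there are quadrics $\dot t_i$ and bilinear forms $\dot a_j,\dot b_j$ with
\[
\sum_it_i\dot q_i+\sum_i\dot t_iq_i=\sum_{j=1}^n\bigl(a_j\dot b_j+b_j\dot a_j\bigr).
\]
The second sum on the left vanishes in $B\otimes R$, where $R=P/(q)$. Writing $w_1,\dots,w_{2n}$ for the forms $a_j$ and $b_j$, we get
\[
t_i\otimes R_2\subset\sum_{j=1}^{2n}w_j\cdot(B_1\otimes R_1)\qquad(i=1,\dots,c).
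\]

Now let both sides act on the subspace $U_0\otimes R_0$ of the $B\otimes R$-module $U\otimes R$. By Lemma~\ref{veronese},
\[
U_2\otimes R_2=\sum_{j=1}^{2n}w_j\cdot(U_1\otimes R_1).
\]
Since $\dim R_1=N$ and $\dim R_2=\binom{N+1}2-c\ge\binom N2$, it follows that
\[
\binom N2\dim U_2\le2nN\dim U_1 .
\]
This is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
The upper bound is \eqref{eq:upper}. For the lower bound, $(2i+2)^2\ge(2i+1)(2i+3)$ gives
\[
\prod_{i=1}^{c-1}\Bigl(\frac{2i+2}{2i+1}\Bigr)^2\ge\prod_{i=1}^{c-1}\frac{2i+3}{2i+1}=\frac{2c+1}3\ge\frac{16c}{25}.
\]
Let $n$ be the largest integer less than $(N-1)\sqrt c/5$. By Proposition~\ref{count}, the sequences with $\sigma(q)\le n$ lie in a proper closed subset of $(P_2)^c$.
\end{proof}

\section{Ulrich bundles of rank close to $2^{N/2}$}\label{sec:special}

We prove the two assertions of Theorem~\ref{special} separately. The first is the usual comparison with the spinor modules of a single quadric.

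\begin{proposition}\label{spinorbound}
An Ulrich bundle on a smooth complete intersection $X\subset\PP^{N-1}$ of $c$ quadrics has rank $r\ge2^{(N-5c)/2}$.
\end{proposition}

\begin{proof}
A point of the vertex of $q_1$ at which $q_2,\dots,q_c$ vanish would be singular on $X$. The kernel of the bilinear form of $q_1$ therefore has dimension at most $c-1$, and $q_1$ has rank greater than $N-c$.

Let $F$ be the linear resolution of the Ulrich module. By \cite[Theorem~7.1]{Eisenbud} there is a system of higher homotopies for $q_1$ on $F$. It consists of maps $s_i\colon F_j\to F_{j+2i-1}$, homogeneous of internal degree $2i$, such that $s_0$ is the differential and $(\sum_is_i)^2=q_1$. Since $F_j$ is generated in degree $j$, every $s_i$ has linear entries. Thus $\sum_is_i$ defines a linear matrix factorization of $q_1$ between the even and odd parts of $F$, each of which has rank $r2^c\cdot2^{c-1}$. Theorem~\ref{spinors} gives $r2^{2c-1}\ge2^{(N-c)/2-1}$.
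\end{proof}

For the second assertion we follow the plan used for $c=2$ in \cite[Section~6]{ES25}: we write down a short splitting on a mildly singular complete intersection and pass to a general linear section.

\begin{proposition}
Let $N\ge c+2$ and $e=2^{\lceil c/2\rceil-1}$. There are $c$ quadrics in $N$ variables that define a smooth complete intersection and satisfy $\sigma(q)\le N/2+ce$.
\end{proposition}

\begin{proof}
Let $(\varphi,\psi)$ be a linear matrix factorization of $u_1^2+\cdots+u_c^2$ of size $e$. Let $p$ be the least integer with $2pe\ge N+2(c-1)e$, so that $pe\le N/2+ce$. For $j=1,\dots,p$ let $y_j$ be a row and $z_j$ a column of $e$ new variables. Choose $\lambda_1,\dots,\lambda_p\in k$ with distinct squares, and set
\[
q_i'=\sum_{j=1}^p\lambda_j^{2(i-1)}\,y_jz_j,\qquad
u^{(j)}=(u_1,\lambda_ju_2,\dots,\lambda_j^{c-1}u_c).
\]
Then
\begin{equation}\label{eq:blocks}
\sum_{i=1}^cu_i^2q_i'=\sum_{j=1}^p\bigl(y_j\varphi(u^{(j)})\bigr)\bigl(\psi(u^{(j)})z_j\bigr),
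\end{equation}
and the right side is a sum of $pe$ products of bilinear forms.

Let $\Sigma\subset k^{2pe}$ be the locus where the differentials of the $q_i'$ are dependent. A nontrivial linear combination of the $q_i'$ has the form $\sum_jh(\lambda_j^2)\,y_jz_j$, where $h$ is a nonzero polynomial of degree less than $c$. Its differential vanishes only where $y_j=0$ and $z_j=0$ for every $j$ with $h(\lambda_j^2)\ne0$, and this condition holds for all but at most $c-1$ values of $j$. So $\Sigma$ lies in a finite union of linear spaces of dimension $2(c-1)e$.

By the choice of $p$, a general subspace $L\subset k^{2pe}$ of dimension $N$ meets $\Sigma$ only at the origin. Away from $\Sigma$ the zero scheme of the $q_i'$ is smooth of codimension $c$. By Bertini's theorem, the restrictions $q_i=q_i'|_L$ define a smooth complete intersection in $\PP^{N-1}$. The restriction of \eqref{eq:blocks} to $L$ is a splitting of length $pe$.
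\end{proof}

Proposition~\ref{construction} now gives an Ulrich bundle of rank at most $2^{N/2+ce}$ on this complete intersection. Together with Proposition~\ref{spinorbound}, this proves Theorem~\ref{special}.

\begin{thebibliography}{CGKS98}

\bibitem[BES17]{BES}
M.~Bl\"aser, D.~Eisenbud, and F.-O. Schreyer, \emph{Ulrich complexity}, Differential Geom. Appl. \textbf{55} (2017), 128--145.

\bibitem[BEH87]{BEH}
R.-O. Buchweitz, D.~Eisenbud, and J.~Herzog, \emph{Cohen--Macaulay modules on quadrics}, in: Singularities, representation of algebras, and vector bundles (Lambrecht, 1985), Lecture Notes in Math., vol.~1273, Springer, Berlin, 1987, pp.~58--116.

\bibitem[CKL21]{CKL}
Y.~Cho, Y.~Kim, and K.-S. Lee, \emph{Ulrich bundles on intersections of two 4-dimensional quadrics}, Int. Math. Res. Not. (2021), no.~22, 17277--17303.

\bibitem[CGKS98]{CGKS}
B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan, \emph{Private information retrieval}, J. ACM \textbf{45} (1998), 965--981.

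\bibitem[Eis80]{Eisenbud}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[ES03]{ES03}
D.~Eisenbud and F.-O. Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[ES09]{ES09}
\bysame, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem[ES25]{ES25}
\bysame, \emph{Hyperelliptic curves and Ulrich sheaves on the complete intersection of two quadrics}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C.~Voisin (2025), Article~21.

\bibitem[HUB91]{HUB}
J.~Herzog, B.~Ulrich, and J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

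\bibitem[Hru24]{Hrubes}
P.~Hrube\v s, \emph{A subquadratic upper bound on sum-of-squares composition formulas}, in: 39th Computational Complexity Conference (CCC 2024), LIPIcs, vol.~300, Schloss Dagstuhl, 2024.

\bibitem[Kap89]{Kapranov}
M.~M. Kapranov, \emph{On the derived category and K-functor of coherent sheaves on intersections of quadrics}, Math. USSR Izv. \textbf{32} (1989), 191--204.

\bibitem[Kn\"o87]{Knorrer}
H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities. I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem[PS73]{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem[Sha00]{Shapiro}
D.~B. Shapiro, \emph{Compositions of quadratic forms}, de Gruyter Exp. Math., vol.~33, Walter de Gruyter, Berlin, 2000.

\end{thebibliography}
\end{document}
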